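\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Prob}{Prob}
\let\eps\varepsilon

\begin{document}

\title{Coarse medians and Property A at a single scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every uniformly locally finite coarse median space has Property A, with no assumption on geodesics, rank or growth. For quasigeodesic coarse median spaces of finite rank we dispense with local finiteness instead. Such a space has Property A if and only if it satisfies a weak form of it at one scale, and it has finite asymptotic Assouad--Nagata dimension if and only if it is finite-dimensional at that scale. The criterion for Property A fails in infinite rank.
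\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bowditch's coarse median spaces \cite{Bo1} are metric spaces in which every finite set resembles a subset of a CAT(0) cube complex, up to an error depending on its cardinality. They include hyperbolic spaces, mapping class groups, Teichm\"uller spaces and, more generally, hierarchically hyperbolic spaces \cite{BHS2}.

\v Spakula and Wright \cite{SW} proved that a coarse median space has Property A provided that it is uniformly locally finite, is quasigeodesic, has finite rank, and grows at most exponentially. For geodesic spaces satisfying these hypotheses, Arzhantseva, Niblo, Wright and Zhang \cite{ANWZ} went on to obtain subexponential growth of the asymptotic dimension. This paper is about removing the hypotheses.

Our first result is that three of the four are unnecessary: \emph{every uniformly locally finite coarse median space has Property A} (Theorem \ref{thm:ulf}). The conclusion cannot be strengthened to finite asymptotic dimension, as $\bigoplus_{n\geq1}\Z$ with the metric $\sum n|x_n-y_n|$ shows. Nor can the remaining hypothesis simply be deleted, since every connected graph embeds coarsely in a hyperbolic graph, namely its combinatorial horoball \cite{GM}.

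Our second result identifies exactly what should replace local finiteness. Property A asks for boundedly supported probability measures $\xi_x$ with $\|\xi_x-\xi_y\|_1\leq\eps$ whenever $\rho(x,y)\leq R$, for all $R$ and all $\eps>0$. We prove that \emph{in a quasigeodesic coarse median space of finite rank it suffices to do this for one value $R=R_0$, determined by the constants of the space, and for one $\eps<2$}. Likewise, a finite colouring whose monochromatic $R_0$-paths are uniformly bounded already forces finite asymptotic Assouad--Nagata dimension (Theorem \ref{thm:main}). Both conditions are necessary, and both hold trivially in a uniformly locally finite space. Finite rank cannot be omitted from the statement about Property A (Proposition \ref{prop:free}).

It follows that every quasigeodesic coarse median space of finite asymptotic dimension has finite asymptotic Assouad--Nagata dimension (Corollary \ref{cor:AN}). This applies to spaces which are far from locally finite, such as finite-dimensional CAT(0) cube complexes \cite{Wr} and Teichm\"uller space with either the Teichm\"uller or the Weil--Petersson metric \cite{BHS}. The uniformly locally finite case of Theorem \ref{thm:main} also gives a positive answer to the question on asymptotic dimension raised in \cite{SW}.

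The closest earlier single-scale result that we know concerns rank one. Metaftsis and Tselekidis \cite{MT} show that the asymptotic dimension of a $\delta$-hyperbolic geodesic space exceeds its dimension at scale $2\delta$ by at most one. Our proof rests on a theorem which has no local hypothesis at all: for every $L$, the space splits into a fixed number of pieces, on each of which a map of displacement $O(L)$ shrinks distances at most $L$ to distances $O(1)$. The pieces come from sorting half-spaces into layers, one rank at a time. This is modelled on Wright's rank vectors for hyperplanes \cite{Wr}, with layers defined by a distance from the base point, somewhat as in the grading of Chepoi and Hagen \cite{CH}. In place of hyperplanes we use quasimedian Lipschitz functions, as in \cite{HHP}, and we count chains of them in the manner of \cite{PSZ}.

Our dimension bound is far from sharp, and we leave the following question open: are the asymptotic dimension and the asymptotic Assouad--Nagata dimension of a quasigeodesic coarse median space always equal?

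\medskip

Section \ref{sec:prelim} collects definitions and known facts, and Section \ref{sec:criter} gives a criterion for passing from one scale to all scales. Section \ref{sec:rank} provides two conditions under which the rank is bounded. We study cuts in Section \ref{sec:cuts} and use them to build colourings in Section \ref{sec:layers}. The main results are proved in Section \ref{sec:coarsemed}, and Section \ref{sec:free} contains the example of infinite rank.

\section{Preliminaries}\label{sec:prelim}

Metrics are denoted by $\rho$ and closed balls by $B(x,r)$. We write $x\sim_s y$ for $\rho(x,y)\leq s$.

\subsection{Median algebras}

A \emph{median algebra} is a set with a ternary operation $\mu$ satisfying
\begin{itemize}
\item[(M1)] $\mu(a,b,c)=\mu(b,c,a)=\mu(b,a,c)$,
\item[(M2)] $\mu(a,a,b)=a$,
\item[(M3)] $\mu(a,b,\mu(x,y,z))=\mu(\mu(a,b,x),\mu(a,b,y),z)$.
\end{itemize}
The usual median of three real numbers is denoted by $\med$. The \emph{interval} $[a,b]$ is the image of $\mu(a,b,\cdot)$. The \emph{rank} is the supremum of those $n$ for which $\{0,1\}^n$ occurs as a subalgebra.

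A \emph{law} is an identity which holds in all median algebras. Homomorphisms to $\{0,1\}$ separate points, so laws may be checked in $\{0,1\}$. For instance, $\mu(a,b,\cdot)$ is a homomorphism, and $\mu(o,\cdot,\cdot)$ is associative.

Following \cite[Section 5]{SW}, put $\mu(x_1;o)=x_1$ and
$$\mu(x_1,\dots,x_{n+1};o)=\mu(\mu(x_1,\dots,x_n;o),x_{n+1},o).$$
In $\R$ this iterated median is $\med(o,\min x_i,\max x_i)$. It is symmetric in the $x_i$, and in rank at most $d$ it equals the iterated median of some $d$ of the $x_i$ \cite[Section 5]{SW}.

We need one deeper fact, which originates in \cite{Bo2}.

\begin{theorem}\label{thm:interval}
Let $M$ be a median algebra of rank at most $d$, equipped with a complete geodesic metric for which $\mu$ is Lipschitz. Then every interval of $M$ admits a bilipschitz embedding in $\R^d$ which is a median homomorphism.
\end{theorem}

Indeed, after a bilipschitz change of metric $M$ is a median metric space with the same median \cite[Section 3]{Ze}. Intervals in complete median metric spaces of rank at most $d$ embed isometrically in $(\R^d,\ell^1)$ \cite[Proposition 2.19]{Fi}.

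\subsection{Coarse median spaces}\label{subsec:cms}

A ternary operation $\mu$ on a metric space $X$ is a \emph{coarse median} \cite{Bo1} if there are a constant $K$ and a function $H$, called its \emph{parameters}, such that:
\begin{itemize}
\item[(C1)] $\rho(\mu(a,b,c),\mu(a',b',c'))\leq K(\rho(a,a')+\rho(b,b')+\rho(c,c'))+H(0)$.
\item[(C2)] For every nonempty $A\subset X$ with $|A|\leq p$ there are a finite median algebra $\Pi$ and maps $\pi:A\to\Pi$ and $\sigma:\Pi\to X$ such that $\sigma$ is a homomorphism up to error $H(p)$, and $\sigma\pi a\sim_{H(p)}a$ for all $a\in A$.
\end{itemize}
It has \emph{rank at most $d$} if $\Pi$ can always be taken of rank at most $d$. After a bounded perturbation we may assume that (M1) and (M2) hold exactly \cite{Bo1}. Axiom (M3) holds up to a bounded error.

Conversely, suppose that $\mu$ satisfies (C1), and satisfies (M1)--(M3) up to bounded error. Every law can be derived by finitely many substitutions of the axioms into subexpressions. It therefore holds in $X$ up to an error depending only on the law and the given constants. Since finitely generated free median algebras are finite, (C2) follows; compare \cite{NWZ}. We use this principle for laws throughout.

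\subsection{Coarse median graphs}\label{subsec:graphs}

A \emph{coarse median graph with constant $K$}, where $K\geq1$ is an integer, is the vertex set of a connected graph with its path metric and an operation $\mu$ as follows: $\mu$ is $K$-Lipschitz in each variable, satisfies (M1) and (M2), and satisfies (M3) up to error $K$. The graph need not be locally finite.

A metric space is \emph{quasigeodesic} if any two points are joined by a quasigeodesic with uniform constants. Given a quasigeodesic coarse median space, join two points whenever their distance is at most a suitable constant. The result is a coarse median graph of the same rank, and the identity map is a quasi-isometry.

For integers $d,\kappa\geq1$, call a coarse median graph \emph{$(d,\kappa)$-thin} if for all $o,x_0,\dots,x_d$ there is an $i$ with
$$\mu(x_0,\dots,x_d;o)\sim_\kappa\mu(x_0,\dots,\widehat{x_i},\dots,x_d;o).$$
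By (C2), a graph of rank at most $d$ is $(d,\kappa)$-thin for some $\kappa$ depending only on $d$ and the parameters. In a thin graph, induction shows that $\mu(x_1,\dots,x_n;o)$ is close to the iterated median of some $d$ of the $x_i$, with an error depending only on $n,K,d,\kappa$.

\subsection{Property A and dimension}

A space is \emph{uniformly locally finite} if, for each $r$, its balls of radius $r$ have uniformly bounded cardinality.

Let $\Prob(X)\subset\ell^1(X)$ be the set of probability measures. A map $\xi:X\to\Prob(X)$ has \emph{radius} $S$ if each $\xi_x$ is supported in $B(x,S)$. Whether or not $X$ is locally finite, we say that it has \emph{Property A} if for all $R,\eps>0$ there is a map $\xi$ of finite radius with
$$\|\xi_x-\xi_y\|_1\leq\eps\quad\text{whenever }\rho(x,y)\leq R.$$
See \cite{Wi} for background. We say that $X$ has \emph{overlap at scale $R$} if such a map exists for this $R$ and some $\eps<2$. Equivalently, there is $c>0$ with $\|\min(\xi_x,\xi_y)\|_1\geq c$ whenever $\rho(x,y)\leq R$.

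An \emph{$R$-path} is a finite sequence whose consecutive terms are at distance at most $R$. We say that $X$ is \emph{$m$-colourable at scale $R$} if its points can be coloured with $m$ colours so that monochromatic $R$-paths have uniformly bounded diameter. The \emph{asymptotic dimension} of $X$ is less than $m$ if this is possible for every $R$. The \emph{asymptotic Assouad--Nagata dimension} is less than $m$ if, in addition, the bound can be taken to be an affine function of $R$.

In a graph of valence at most $\Delta$, the uniform measures on balls of integer radius $R$ give overlap at scale $R$, with $c=(\Delta+1)^{-R}$. A greedy colouring gives $(\Delta+1)^R$-colourability at that scale.

\section{A criterion}\label{sec:criter}

\begin{definition}
A metric space $X$ \emph{collapses with constants $(N,C)$} if for every integer $L\geq1$ there are a colouring of $X$ with $N$ colours and a map $g:X\to X$ such that:
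\begin{itemize}
\item[(i)] $\rho(x,g(x))\leq CL$ for all $x$;
\item[(ii)] $\rho(g(x),g(y))\leq C$ whenever $x,y$ have the same colour and $\rho(x,y)\leq L$.
\end{itemize}
\end{definition}

For example, a rooted simplicial tree collapses. Colour the annuli of width $L$ alternately, and let $g(x)$ be the ancestor of $x$ at the bottom of the preceding annulus, or the root if there is no such annulus.

\begin{proposition}\label{prop:criterion}
Suppose that $X$ collapses with constants $(N,C)$.
\begin{itemize}
\item[(a)] If $X$ has overlap at scale $C$, then $X$ has Property A. The radius needed for given $R,\eps$ depends only on $R,\eps,N,C$ and on the radius and the constant $c$ of the overlap.
\item[(b)] If $X$ is $m$-colourable at scale $C$, then its asymptotic Assouad--Nagata dimension is less than $Nm$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), let $\xi$ witness the overlap, with radius $S$ and constant $c$. Given an integer $R\geq1$, apply the definition with $L=3R$. For each colour $i$ occurring in $B(x,R)$, pick a point $x_i\in B(x,R)$ of that colour. Let $\eta^R_x$ be the average of the measures $\xi_{g(x_i)}$. Then $\eta^R$ has radius $S(R)=R+3CR+S$. If $\rho(x,y)\leq R$ and $i$ is the colour of $x$, then $x_i$ and $y_i$ are both defined and $\rho(x_i,y_i)\leq L$. Hence
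$$\|\min(\eta^R_x,\eta^R_y)\|_1\geq c/N.$$

The point is that this bound does not depend on $R$. Put $R_1=R$ and $R_{j+1}=\lceil R_j+2S(R_j)\rceil$. Let $\zeta_x$ be the distribution after $k$ steps of the Markov chain which starts at $x$ and uses $\eta^{R_j}$ for its $j$-th step. Two such chains starting within $R$ of each other are within $R_j$ of each other before the $j$-th step. We can therefore couple them so that at each step they meet with probability at least $c/N$, and stay together afterwards. Thus $\|\zeta_x-\zeta_y\|_1\leq2(1-c/N)^k$ for $\rho(x,y)\leq R$. This is at most $\eps$ for large $k$, and $\zeta$ has radius $\sum_{j\leq k}S(R_j)$.

For (b), take an $m$-colouring whose monochromatic $C$-paths have diameter at most $D$. Given $L$, label $x$ by its colour in the collapse together with the colour of $g(x)$ in the $m$-colouring. The map $g$ takes an $L$-path with constant label to a monochromatic $C$-path. The original path therefore has diameter at most $D+2CL$.
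\end{proof}

\section{Rank}\label{sec:rank}

The next result is the reason why no rank hypothesis appears in Theorem \ref{thm:ulf} or Corollary \ref{cor:AN}. For related descriptions of the rank and bounds on it, see \cite{NWZ,MP}.

\begin{proposition}\label{prop:rank}
Let $X$ be a coarse median graph with constant $K$.
\begin{itemize}
\item[(a)] If $X$ has valence at most $\Delta$, then it is $(d,\kappa)$-thin with $d,\kappa$ depending only on $K$ and $\Delta$.
\item[(b)] If $X$ has finite asymptotic dimension, then it is $(d,\kappa)$-thin for some $d,\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
In this proof $C$ denotes quantities depending only on $K$, and $C_n$ quantities depending only on $K$ and $n$. Take $n\geq3$ and points $o,x_1,\dots,x_n$. Put $a=\mu(x_1,\dots,x_n;o)$, and let $e_i$ be the same expression with $x_i$ omitted. We must bound $\ell=\min_i\rho(a,e_i)$ for a suitable $n$. Define
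$$\pi_i=\mu(a,e_i,\cdot),\qquad Z(u_1,\dots,u_n)=\mu\big(\pi_1u_1,\dots,\pi_nu_n;\,\mu(x_1,x_2,x_3)\big).$$
Then
\begin{equation}\label{eq:cube}
\mu(a,e_i,e_j)\sim_{C_n}a\quad(i\neq j),\qquad \pi_iZ(u_1,\dots,u_n)\sim_{C_n}\pi_iu_i.
\end{equation}
To see that these come from laws, work in $\{0,1\}$ with $o=0$. If $e_i=a$, then $\pi_i$ is constant. Otherwise $x_i$ is the only zero among $x_1,\dots,x_n$. In that case $\pi_i$ is the identity, the other $\pi_j$ are zero, and $Z=u_i$.

We begin with (b). Let $n$ exceed the asymptotic dimension. Choose edge paths $u_i:\{0,\dots,P\}\to X$ from $a$ to $e_i$, allowing pauses. The map $t\mapsto Z(u_1(t_1),\dots,u_n(t_n))$ on $\{0,\dots,P\}^n$ is $C_n$-Lipschitz for the $\ell^\infty$-metric. Pull back an $n$-colouring of $X$ whose monochromatic $C_n$-paths have diameter at most $D$. The $n$-dimensional Hex theorem \cite{Ga} says that any $n$-colouring of this grid contains a monochromatic $1$-path joining two opposite faces, say $t_i=0$ and $t_i=P$. Applying $\pi_i$ and \eqref{eq:cube} gives $\ell\leq KD+2C_n$.

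For (a) we need the following inequality, valid for any four points:
\begin{equation}\label{eq:double}
\rho(\mu(z,z',a),\mu(z,z',e))\leq C\rho(\mu(a,e,z),\mu(a,e,z'))+C.
\end{equation}
Write $a',e'$ for the two points on the left, and put $\alpha=\mu(a',e',\mu(a,e,z))$ and $\beta=\mu(a',e',\mu(a,e,z'))$. In $\{0,1\}$, either $a'=e'=\alpha=\beta$, or else $a'=a$, $e'=e$ and $\alpha\neq\beta$. So $a'=\mu(\alpha,\beta,a)$ and $e'=\mu(\alpha,\beta,e)$ are laws. Both right-hand sides lie within $K\rho(\alpha,\beta)$ of $\alpha$, which proves \eqref{eq:double}.

Suppose that $\ell\geq PT$, where $P$ and $T$ will be chosen in terms of $K,\Delta,n$. By projecting a path from $a$ to $e_i$, we find points $u_i(t)$, for $t=1,\dots,P$, with
$$tT\leq\rho(a,\pi_iu_i(t))\leq tT+K.$$
Put $z_t=Z(u_1(t),\dots,u_n(t))$ and $e_{ij}=\mu(a,e_i,e_j)$. By \eqref{eq:cube}, the points $\mu(a,e_{ij},z_t)$ for $i\neq j$ all lie in $B(a,C_n)$, which has bounded cardinality. So for large $P$ there are $s\neq t$ such that $z=z_s$ and $z'=z_t$ satisfy
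$$\mu(a,e_{ij},z)=\mu(a,e_{ij},z')\quad\text{for all }i\neq j.$$
On the other hand, $\rho(\pi_iz,\pi_iz')\geq T-C_n$ for all $i$.

Let $c=\mu(z,z',a)$ and $v_i=\mu(z,z',e_i)$. By \eqref{eq:double},
$$\mu(c,v_i,v_j)\sim_C\mu(z,z',e_{ij})\sim_Cc\quad(i\neq j).$$
By \eqref{eq:double} with the two pairs exchanged, $\rho(c,v_i)\geq(T-C_n)/C-1$. The error in the first estimate no longer depends on $n$.

Associativity and commutativity of $\mu(c,\cdot,\cdot)$ now give a constant $C'$, depending only on $K$, such that $\mu(c,w_i,w_j)\sim_{C'}c$ whenever $w_i\in\mu(c,v_i,X)$, $w_j\in\mu(c,v_j,X)$ and $i\neq j$. If $T$ is large, we can choose such points with $C'<\rho(c,w_i)\leq C'+K$. They are distinct, because $\mu(c,w_i,w_i)=w_i$. Hence $n\leq(\Delta+1)^{C'+K}$. Fixing a larger $n$, we conclude that $\ell<PT$.
\end{proof}

\section{Cuts}\label{sec:cuts}

In this section and the next, $X$ is a $(d,\kappa)$-thin coarse median graph with constant $K$. Constants depend only on $K,d,\kappa$, unless another dependence is indicated.

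\begin{definition}
A \emph{cut} is a $1$-Lipschitz function $\phi:X\to\R$ such that
$$|\phi(\mu(x,y,z))-\med(\phi(x),\phi(y),\phi(z))|\leq1\quad\text{for all }x,y,z.$$
It \emph{$w$-separates $y$ from $x$} if $\phi(y)\leq0$ and $\phi(x)\geq w$. Two cuts \emph{$w$-cross} if there are points $y,y'$ such that one cut $w$-separates $y$ from $y'$ and the other $w$-separates $y'$ from $y$. We write $\phi[t]=\{x:\phi(x)>t\}$.
\end{definition}

If $\phi$ is a cut, then so are $\pm\phi+t$ and $\max(\phi,0)$. A cut preserves $\mu(x_1,\dots,x_n;o)$ up to error $n-1$.

\begin{lemma}\label{lem:cone}
\leavevmode
\begin{itemize}
\item[(a)] For every $w\geq1$ there is $r$ such that, whenever $\rho(a,b)\geq r$, some cut $w$-separates $a$ from $b$.
\item[(b)] For every $\eps>0$ there is $P$ such that, whenever $r\geq P$ and $\rho(a,b)\leq r$, every $\eps r$-separated subset of $\mu(a,b,X)$ has at most $P$ points.
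\end{itemize}
\end{lemma}

\begin{proof}
If either statement fails, we obtain counterexamples $X_n,a_n,b_n,r_n$ with the same $K,d,\kappa$ and with $r_n\to\infty$. In case (a) we take $r_n=\rho(a_n,b_n)$. Let $M$ be an ultralimit of the pointed spaces $(X_n,\rho/r_n,a_n)$, and let $a,b$ be the limits of $a_n,b_n$. Then $M$ is a complete geodesic median algebra with Lipschitz median. Thinness holds in $M$ with no error, which excludes a subalgebra $\{0,1\}^{d+1}$. So Theorem \ref{thm:interval} applies, and in particular $I=[a,b]$ is totally bounded.

Put $\pi_n=\mu(a_n,b_n,\cdot)$. For any sequence $x_n\in X_n$, the points $\pi_nx_n$ define a point of $I$. Take a finite $\eta$-net $F\subset I$, and represent each $q\in F$ by a sequence $q_n$. For almost all $n$, every point of $\pi_n(X_n)$ is within $2\eta r_n$ of some $q_n$; otherwise the exceptions would define a point of $I$ far from $F$. With $\eta=\eps/5$ this gives a contradiction in case (b).

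In case (a), rescaling a coordinate of the embedding gives a Lipschitz median homomorphism $\psi:I\to\R$ with $\psi(b)-\psi(a)=2w$. Choose $\eta$ so that $2\eta\operatorname{Lip}(\psi)\leq1/4$. Define $\phi_n(x)=\psi(q)$, where $q\in F$ is chosen with $\rho(q_n,\pi_nx)\leq2\eta r_n$. For every sequence $x_n$ we have
$$|\lim\phi_n(x_n)-\psi(\lim\pi_nx_n)|\leq1/4.$$
The maps $\pi_n$ are $K$-Lipschitz, and are homomorphisms up to bounded error. So along any sequence of edges or of triples, the limiting increment or median defect of $\phi_n$ is at most $1/2$. Consequently $\phi_n$ is a cut for almost all $n$, and $\phi_n(b_n)-\phi_n(a_n)\geq w$. This is a contradiction.
\end{proof}

The following lemma is a version, with uniform error, of \cite[Proposition 5.5 and Corollary 6.3]{SW}. Compare also the coarse convex hulls of \cite{Bo3}.

\begin{lemma}\label{lem:gate}
There is a constant $C_1$ with the following property. For every $o\in X$ and every nonempty $S\subset X$ there is a point $m=\mu(s_1,\dots,s_d;o)$, with $s_i\in S$, such that every cut $\phi$ satisfies
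$$\Big|\phi(m)-\med\big(\phi(o),\inf_S\phi,\sup_S\phi\big)\Big|\leq C_1.$$
\end{lemma}

We call such a point $m$ a \emph{gate from $o$ to $S$}.

\begin{proof}
Write $x\wedge y=\mu(o,x,y)$, and let $Y$ be the set of $d$-fold meets of points of $S$. For $m\in Y$, the integer $r(m)=\sup_{s\in S}\rho(m,m\wedge s)$ is at most $K\rho(o,m)$. Choose $m$ minimising it, and put $r=r(m)$. We claim that $r$ is bounded by a constant. Below, $C_n$ denotes quantities which may also depend on $n$.

Given $t_1,\dots,t_n\in S$, put $y_i=m\wedge t_i$. By thinness there is $m'\in Y$ within $C_n$ of $m\wedge t_1\wedge\dots\wedge t_n$. Again by thinness, $m'$ is within $C_n$ of the meet of $d$ of the $y_i$, all of which lie in $B(m,r)$. Hence, for a constant $C_0$,
$$\rho(m,m')\leq C_0r+C_n,\qquad \mu(m,m',y_i)\sim_{C_n}y_i,\qquad m'\wedge y_i\sim_{C_n}m'.$$

Let $\eps=1/(2K(K+1))$, and let $P$ be given by Lemma \ref{lem:cone}(b) for $\eps/(2C_0+2)$. If $r$ is large, the first two estimates with $n=P+1$ show that $m\wedge S$ contains no $P+1$ points which are $\eps r$-separated. So we can choose $n\leq P$ and $t_1,\dots,t_n$ such that every $m\wedge s$, for $s\in S$, is within $\eps r$ of some $y_i$. By the third estimate, $y=m'\wedge(m\wedge s)$ is within $C_n+K\eps r$ of $m'$. Since $y\wedge s$ is boundedly close to $y$, we get
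$$r(m')\leq(K+1)K\eps r+C_n=r/2+C_n.$$
Minimality of $r$ proves the claim.

Now let $\phi$ be a cut, and put $t=\med(\phi(o),\inf_S\phi,\sup_S\phi)$. For each $s\in S$, the number $\phi(m)$ is within $r+1$ of the segment joining $\phi(o)$ to $\phi(s)$. It is therefore within $r+1$ of the intersection of these segments, which joins $\phi(o)$ to $t$. It is also within $d$ of $[\inf_S\phi,\sup_S\phi]$. As $t$ is the point of this last interval nearest to $\phi(o)$, we obtain $|\phi(m)-t|\leq\max(r+1,d)$.
\end{proof}

\begin{lemma}\label{lem:cross}
Put $u=4d+\kappa+1$. If $d+1$ cuts all $u$-separate a point $o$ from a point $x$, then some two of them do not $u$-cross.
\end{lemma}

\begin{proof}
Suppose that $\phi_0,\dots,\phi_d$ pairwise $u$-cross. For $i\neq j$ choose $y_{ij}$ with $\phi_i(y_{ij})\geq u$ and $\phi_j(y_{ij})\leq0$. Put $y_j=\mu((y_{ij})_{i\neq j};x)$. Then $\phi_j(y_j)\leq d$, and $\phi_i(y_j)\geq u-d$ for $i\neq j$. Consequently $\phi_j$ is at most $2d$ at $\mu(y_0,\dots,y_d;o)$, and at least $u-2d$ when $y_j$ is omitted. This holds for every $j$, contradicting thinness.
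\end{proof}

Let $V\geq2$. A \emph{$V$-chain from $a$ to $b$} is a sequence of cuts $\phi_1,\dots,\phi_m$, each $V$-separating $a$ from $b$, such that
$$\phi_{i+1}[0]\subset\{\phi_i\geq V\}\quad(1\leq i<m).$$
The \emph{zones} $\{0<\phi_i<V\}$ are disjoint, and each contains a vertex of every edge path from $a$ to $b$. Thus $m\leq\rho(a,b)$. Subsequences of chains are chains, and $V-\phi_m,\dots,V-\phi_1$ is a chain from $b$ to $a$.

\begin{lemma}\label{lem:chain}
There is $c>0$, depending also on $V$, with the following property. For all $o,a,b$ there is a $V$-chain, either from $a$ to $b$ or from $b$ to $a$, which has length at least $c\rho(a,b)-1$ and whose members satisfy $\phi(o)\leq0$.
\end{lemma}

\begin{proof}
Increasing $V$ only strengthens the statement, so assume that $V>2C_1$. Let $D(a,b)$ be the greatest length of a $V$-chain from $a$ to $b$, and abbreviate it to $D$. Put $S=\{s:D(a,s)\leq D/2\}$, and let $z$ be a gate from $b$ to $S$. We claim that $D(a,z)$ and $D(z,b)$ are both at most $D/2+2$.

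If $\phi_1,\dots,\phi_m$ is a chain from $a$ to $z$, then Lemma \ref{lem:gate} gives $s\in S$ with $\phi_m(s)>0$. So $\phi_1,\dots,\phi_{m-1}$ is a chain from $a$ to $s$, and $m\leq D/2+1$.

Now let $\phi_1,\dots,\phi_m$ be a chain from $z$ to $b$. Lemma \ref{lem:gate} gives $\phi_1\leq C_1$ on $S$. As $a\in S$, it follows that $\phi_i(a)\leq0$ for $i\geq2$. Let $q$ be a gate from $a$ to $E=\{\phi_1\geq V\}$. Then $\phi_1(q)\geq V-C_1>C_1$, so $q\notin S$. Hence there is a chain $\psi_1,\dots,\psi_k$ from $a$ to $q$ with $k>D/2$. Applying Lemma \ref{lem:gate} to $\psi_k$ shows that $\psi_k>0$ on $E$. Therefore
$$\psi_1,\dots,\psi_{k-1},\phi_2,\dots,\phi_m$$
is a chain from $a$ to $b$. This gives $m\leq D/2+2$ and proves the claim.

Let $f(n)$ be the supremum of $\rho(a,b)$ over pairs with $D(a,b)\leq n$. The claim gives $f(4+2^j)\leq2^jf(5)$. A cut which $6V$-separates two points has six translates forming a chain, so $f(5)$ is bounded by Lemma \ref{lem:cone}(a). Thus $\rho(a,b)$ is at most a constant times $D(a,b)+1$.

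Finally, take a longest chain from $a$ to $b$. There is an index $j$ such that $\phi_i(o)\geq V$ for $i<j$ and $\phi_i(o)\leq0$ for $i>j$. Keep the longer of these two parts, reversing it if it is the first.
\end{proof}

\section{Layers}\label{sec:layers}

Our aim here is a colouring in which monochromatic paths cannot travel far unless they have many steps.

\begin{proposition}\label{prop:colour}
There are integer constants $N,\Lambda$ such that, for every integer $L\geq1$, the graph $X$ has an $N$-colouring in which the endpoints of each monochromatic $L$-path with at most $L$ steps are less than $\Lambda L$ apart.
\end{proposition}

In a quadrant of $\Z^2$, one could colour a point by the unordered pair of its coordinates, divided by $L$, rounded, and reduced modulo a large constant. In general there are no coordinates. We shall instead attach integers to cuts, in such a way that the cuts passing near any one point carry only boundedly many values.

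Fix $L$ and a base point $o$. With $u$ as in Lemma \ref{lem:cross}, put
$$w_e=u+d-e\quad(0\leq e\leq d),\qquad w=w_0,\qquad W=2w+1.$$
A \emph{family} is a collection $Q$ of nonempty subsets of $X\setminus\{o\}$. A \emph{$Q$-cut of width $v$} is a cut $\phi$ such that $\phi[t]\in Q$ for all $0\leq t\leq v$; in particular $\phi(o)\leq0$. A \emph{$(Q,k,v)$-grid from $z$ to $x$} consists of $k$ pairwise $v$-crossing $Q$-cuts of width $v$, each of which $v$-separates $z$ from $x$.

\begin{definition}
A family $Q$ has \emph{type $e$} if every $E\in Q$ contains a point $p$ such that there is no $(Q,e+1,w_e)$-grid from $o$ to $p$.
\end{definition}

By Lemma \ref{lem:cross}, the family $Q_\varnothing$ of all nonempty subsets of $X\setminus\{o\}$ has type $d$. If $Q$ has type $0$, there is no $Q$-cut $\phi$ of width $w$, as one sees by taking $E=\phi[w]$.

Let $Q$ have type $e\geq1$. Call an ordered pair $(z,x)$ \emph{short} if $\rho(z,x)\leq L$, and \emph{narrow} if there is no $(Q,e,w_{e-1})$-grid from $z$ to $x$. Let $n_Q(x)$ be the least number of steps, each short or narrow, leading from $o$ to $x$. For a nonempty set $E$, put $n_Q(E)=\min_{x\in E}n_Q(x)$.

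The \emph{layer} $Q_n$ consists of those $E\in Q$ with $n_Q(E)=n$ for which there is a narrow pair $(z,x)$ with $n_Q(z)<n$ and $x\in E$.

\begin{lemma}\label{lem:type}
Each layer $Q_n$ has type $e-1$.
\end{lemma}

\begin{proof}
Given $E\in Q_n$, take $(z,x)$ as in the definition. The point $z$ lies in no member of $Q_n$. A $(Q_n,e,w_{e-1})$-grid from $o$ to $x$ would therefore be a $(Q,e,w_{e-1})$-grid from $z$ to $x$, contrary to narrowness.
\end{proof}

Starting from $Q_\varnothing$ and repeatedly taking layers, we obtain a family $Q_\sigma$ of type $d-k$ for each sequence $\sigma$ of $k\leq d$ positive integers.

For a $Q$-cut $\phi$ of width at least $w$, define its \emph{index} to be $\nu_Q(\phi)=n_Q(\phi[w])$. The next lemma shows that the index cannot jump.

\begin{lemma}\label{lem:jump}
Let $Q$ have type $e\geq1$, and let $\phi$ be a $Q$-cut of width $w$. Let $\psi$ be a cut and $t$ a number such that $\psi[t+1]\in Q$ and $\psi[t+1]\subset\phi[w]$. Suppose that there are $x\in\psi[t+1]$ and $y$ with $\phi(y)\leq0$ and $\rho(x,y)\leq\ell L$, where $\ell$ is an integer. Then
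$$n_Q(\psi[t])\leq\nu_Q(\phi)+K\ell+1.$$
\end{lemma}

\begin{proof}
Choose $z\in\phi[w]$ with $n_Q(z)=\nu_Q(\phi)$. Choose $p\in\psi[t+1]$ as in the definition of type. Put $x'=\mu(z,p,x)$ and $y'=\mu(z,p,y)$. Then $x'\in\psi[t]$, and $x'$ can be reached from $y'$ in at most $K\ell$ short steps. It remains to show that $(z,y')$ is narrow.

Suppose that $\chi_1,\dots,\chi_e$ is a $(Q,e,w_{e-1})$-grid from $z$ to $y'$. Since $\chi_i(z)\leq0$ and $\chi_i(y')\geq w_e+1$, both $\chi_i(p)$ and $\chi_i(y)$ are at least $w_e$. Thus $\chi_i$ and $\phi$ $w_e$-cross, as witnessed by $y$ and $z$. Also $\phi(p)>w\geq w_e$. So $\chi_1,\dots,\chi_e,\phi$ is a $(Q,e+1,w_e)$-grid from $o$ to $p$, a contradiction.
\end{proof}

Call a $Q$-cut $\phi$ of width $W$ \emph{visible at $x$} if $\phi(x)>W$ and $\phi(y)\leq0$ for some $y\in B(x,L)$.

\begin{lemma}\label{lem:visible}
If $Q$ has type $e\geq1$, then the $Q$-cuts visible at a point $x$ have at most $d(K+2)$ different indices.
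\end{lemma}

\begin{proof}
Let $\phi_0,\dots,\phi_d$ be visible at $x$. Applying Lemma \ref{lem:cross} to the cuts $\phi_i-w$, we find $i\neq j$ with $\{\phi_i\geq w+u\}\subset\phi_j[w]$. Hence $\phi_i[2w]$ is contained in both $\phi_i[w]$ and $\phi_j[w]$. Use Lemma \ref{lem:jump} with $\psi=\phi_i$, $t=2w$ and $\ell=1$. For both $\phi=\phi_i$ and $\phi=\phi_j$ we obtain
$$\nu_Q(\phi)\leq n_Q(\phi_i[2w])\leq\nu_Q(\phi)+K+1.$$
So among any $d+1$ indices, two differ by at most $K+1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:colour}]
Let $\Sigma(x)$ be the set of sequences $(n_1,\dots,n_k)$, with $1\leq k\leq d$, such that each $n_j$ is the index of some $Q_{(n_1,\dots,n_{j-1})}$-cut visible at $x$. By Lemma \ref{lem:visible},
$$|\Sigma(x)|\leq S:=\sum_{k=1}^d(d(K+2))^k.$$
Put $A_d=2$ and $A_k=S(A_{k+1}+2)$ for $k<d$. Let $c$ be given by Lemma \ref{lem:chain} for $V=W+1$, and choose an integer $\Lambda$ with $c\Lambda-3\geq A_0$. Finally, put $M=K(\Lambda+1)+2$.

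The \emph{colour} of $x$ is the set of residues modulo $M$ of the last terms of the sequences in $\Sigma(x)$. There are at most $N=2^M$ colours, and each colour that occurs is a set of at most $S$ residues.

Suppose that $y_0,\dots,y_T$ is a monochromatic $L$-path with $T\leq L$ and $\rho(y_0,y_T)\geq\Lambda L$. After truncating it, we may assume that $\rho(y_0,y_T)\leq(\Lambda+1)L$. Reversing it if necessary, take a $V$-chain from $y_0$ to $y_T$ as in Lemma \ref{lem:chain}. Discard the cuts whose zones contain a point of the path; there are at most $L+1$ of these. At least $A_0L$ cuts remain. Each is a $Q_\varnothing$-cut of width $W$. Each is also visible at some point of the path, since it passes from a value at most $0$ to a value at least $V$ in a single step.

\smallskip
\textbf{Claim.} For each $k\leq d$ there is a sequence $\sigma$ of length $k$ such that at least $A_kL$ of the remaining cuts are $Q_\sigma$-cuts of width $W$.
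\smallskip

Assume this for some $k<d$. Write $Q=Q_\sigma$, and list the cuts in question as a chain $\phi_1,\dots,\phi_m$. Each $\phi_i$ is also a $Q_\tau$-cut for every proper initial segment $\tau$ of $\sigma$, and its index as such is the next term of $\sigma$. So $(\sigma,\nu_Q(\phi_i))\in\Sigma(y)$ for a point $y$ of the path at which $\phi_i$ is visible. As the path is monochromatic, the indices $\nu_Q(\phi_i)$ occupy at most $S$ residues modulo $M$.

These indices are nondecreasing in $i$. Lemma \ref{lem:jump}, with $\phi=\phi_1$, $\psi=\phi_m$, $t=w$, $x=y_T$ and $y=y_0$, shows that they differ by less than $M$. They therefore take at most $S$ values. Hence there is a run $\phi_p,\dots,\phi_q$ of at least $(A_{k+1}+2)L$ cuts with a common index $n$.

Choose $x\in\phi_q[w]$ with $n_Q(x)=n$, and let $(z,x)$ be the last step of an optimal sequence from $o$ to $x$. Then $n_Q(z)<n$, so $z\notin\phi_p[w]$. It follows that $\phi_{p+1},\dots,\phi_{q-1}$ is a chain from $z$ to $x$. Its length is at least $A_{k+1}L>L$. Thus $(z,x)$ is not short, and must be narrow. For $p<i<q$ and $0\leq t\leq W$ we have
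$$x\in\phi_q[w]\subset\phi_i[t]\subset\phi_p[w],$$
so $\phi_i[t]\in Q_n$. This proves the Claim for $k+1$.

For $k=d$, the Claim produces a cut of width $W$ for a family of type $0$, which is impossible.
\end{proof}

\section{Coarse medians}\label{sec:coarsemed}

We now turn the colouring into a collapse. For each $x$ we combine balls centred at the points which can be reached from $x$ within its colour. The radius increases by only a constant with each step, yet after $L$ steps the ball is so large that it no longer contributes. This is why one step from $x$ has a bounded effect.

\begin{proposition}\label{prop:collapse}
A $(d,\kappa)$-thin coarse median graph with constant $K$ collapses, with constants depending only on $K,d,\kappa$.
\end{proposition}

\begin{proof}
Fix $L$, a base point $o$, and the colouring of Proposition \ref{prop:colour}. Let $\tau(x,z)$ be the least number of steps in a monochromatic $L$-path from $x$ to $z$. Whenever $\tau(x,z)\leq L$, put
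$$B_{x,z}=B\big(z,\Lambda L+2\Lambda\tau(x,z)\big).$$
Since $\rho(x,z)<\Lambda L$, we have $x\in B_{x,z}\subset B(x,4\Lambda L)$. Let $f(x,z)$ be a gate from $o$ to $B_{x,z}$, and let $g(x)$ be a gate from $x$ to $\{f(x,z):\tau(x,z)\leq L\}$.

The point $g(x)$ is given by a median expression of bounded size in $o$ and points of $B(x,4\Lambda L)$. Replacing the latter points by $x$ gives the value $x$. Hence $\rho(x,g(x))$ is at most a constant times $L$, which is condition (i).

For condition (ii), first let $\phi\geq0$ be a cut with $\phi(o)=0$, and put
$$F(x)=\sup_{\tau(x,z)\leq L}\ \inf_{B_{x,z}}\phi.$$
By Lemma \ref{lem:gate}, $\phi(f(x,z))$ is within $C_1$ of $\inf_{B_{x,z}}\phi$, and this infimum is at most $\phi(x)$. A second application of the lemma gives
$$|\phi(g(x))-F(x)|\leq3C_1.$$

Suppose that $\tau(x,y)\leq1$. If $\tau(x,z)=L$, then $B_{x,z}\supset B_{x,x}$. So in the supremum defining $F(x)$ we need only consider points with $\tau(x,z)<L$. For such a point, $\tau(y,z)\leq\tau(x,z)+1\leq L$, and $B_{y,z}$ lies in the $2\Lambda$-neighbourhood of $B_{x,z}$. Hence $F(y)\geq F(x)-2\Lambda$. By symmetry,
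$$|\phi(g(x))-\phi(g(y))|\leq6C_1+2\Lambda.$$

For an arbitrary cut $\phi$, the positive and negative parts of $\phi-\phi(o)$ are cuts of the kind just considered. Thus all cuts take uniformly close values at $g(x)$ and $g(y)$. Lemma \ref{lem:cone}(a) now bounds $\rho(g(x),g(y))$ by a constant.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a quasigeodesic coarse median space of finite rank. There is $R_0$, depending only on the parameters, the rank and the quasigeodesic constants, such that the following hold.
\begin{itemize}
\item[(a)] $X$ has Property A if and only if it has overlap at scale $R_0$.
\item[(b)] The following are equivalent: $X$ is $m$-colourable at scale $R_0$ for some $m$; $X$ has finite asymptotic dimension; $X$ has finite asymptotic Assouad--Nagata dimension.
\end{itemize}
\end{theorem}

\begin{proof}
Pass to the thin coarse median graph of Subsection \ref{subsec:graphs}. By Proposition \ref{prop:collapse} it collapses, say with constants $(N,C)$. Choose $R_0$ so that points at graph distance at most $C$ are at distance at most $R_0$ in $X$. Proposition \ref{prop:criterion} shows that the conditions at scale $R_0$ imply Property A and finite asymptotic Assouad--Nagata dimension, respectively. Both conclusions are quasi-isometry invariant. The remaining implications are immediate from the definitions.
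\end{proof}

\begin{corollary}\label{cor:AN}
A quasigeodesic coarse median space has finite asymptotic Assouad--Nagata dimension if it has finite asymptotic dimension, or if it is uniformly locally finite.
\end{corollary}

\begin{proof}
In either case the associated graph is thin, by Proposition \ref{prop:rank}, and is finitely colourable at every scale. Apply Propositions \ref{prop:collapse} and \ref{prop:criterion}(b).
\end{proof}

\begin{theorem}\label{thm:ulf}
Every uniformly locally finite coarse median space has Property A.
\end{theorem}

\begin{proof}
Assume that (M1) and (M2) hold exactly, and let $\gamma$ bound the error in (M3). Fix $\eps>0$ and $R\geq\gamma$. Define a graph $G$ on $X$ with two kinds of edges. Whenever $\rho(x,y)\leq R$, join $x$ to $y$, and also join $\mu(a,b,x)$ to $\mu(a,b,y)$ for all $a,b\in X$. By (C1), the edges have uniformly bounded $\rho$-length. So $G$ has bounded valence, say at most $\Delta$.

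A map $\mu(c,e,\cdot)$ takes an edge of the first kind to an edge or a point. For an edge of the second kind, put $a'=\mu(c,e,a)$ and $b'=\mu(c,e,b)$. Consecutive terms of the sequence
$$\mu(c,e,\mu(a,b,x)),\quad\mu(a',b',x),\quad\mu(a',b',y),\quad\mu(c,e,\mu(a,b,y))$$
are equal or adjacent in $G$. Thus $\mu$ is $3$-Lipschitz in each variable for the graph metric. Each component of $G$ is closed under $\mu$: if $x,y,z$ lie in it, then $\mu(x,y,z)$ is connected to $\mu(x,y,x)=x$. Moreover, (M3) holds up to graph distance $1$.

The components are therefore coarse median graphs with constant $3$ and valence at most $\Delta$. By Propositions \ref{prop:rank}(a) and \ref{prop:collapse}, they all collapse with the same constants $(N,C)$. They also have overlap at scale $C$, with a radius and constant depending only on $C$ and $\Delta$.

Proposition \ref{prop:criterion}(a) now gives maps $\xi$ on the components, of a common finite radius, with $\|\xi_x-\xi_y\|_1\leq\eps$ for adjacent $x,y$. Together they define a map on $X$ whose radius for $\rho$ is finite. Since distinct points at distance at most $R$ are adjacent in $G$, this map is as required.
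\end{proof}

\section{Infinite rank}\label{sec:free}

Finite rank in Theorem \ref{thm:main}(a) cannot be dropped, even if overlap is assumed at all scales.

\begin{proposition}\label{prop:free}
There is a quasigeodesic coarse median space which has overlap at every scale but does not have Property A.
\end{proposition}

\begin{proof}
Let $Y$ be a connected graph of bounded valence without Property A, for instance a ray with a sequence of expanders attached \cite{Wi}. Let $X$ be the set of formal expressions built from the vertices of $Y$ with a ternary symbol $\mu$. Call a pair $(s,t)$ \emph{basic} if it is an edge of $Y$, or if it consists of the two sides of an instance of an equation in (M1)--(M3). For each basic pair, join $s$ to $t$, and join $\mu(a,b,s)$ to $\mu(a,b,t)$ for all $a,b\in X$.

As in the preceding proof, $\mu$ is $3$-Lipschitz in its last variable. Using (M1), it is coarsely Lipschitz in the others. Induction on the size of expressions then shows that $X$ is connected. The axioms hold up to distance $1$, so $X$ is a coarse median space by Subsection \ref{subsec:cms}.

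Any $1$-Lipschitz function $Y\to\R$ extends to a $1$-Lipschitz function on $X$, by evaluating $\mu$ as $\med$. Hence $Y$ embeds isometrically in $X$. Property A passes to subspaces, so $X$ does not have it.

Fix a vertex $y_*\in Y$ and an integer $R\geq1$. For $t\in X$, let $G(t)$ consist of:
\begin{itemize}
\item the vertex $y_*$;
\item the subexpressions of $t$ occurring at depth at most $7R$;
\item the vertices of $Y$ within distance $R$ of those of these subexpressions which lie in $Y$.
\end{itemize}
Let $A(t)$ be the set of points of $B(t,2R)$ which can be written as expressions of depth at most $7R$ in elements of $G(t)$. These sets are nonempty and have uniformly bounded cardinality. We show that $A(s)\cap A(t)\neq\varnothing$ whenever $\rho(s,t)\leq R$. The uniform measures on the sets $A(t)$ then give overlap at scale $R$.

Take an edge path of length at most $R$ from $s$ to $t$. The rule defining each edge displays at most seven symbols $\mu$. Let $P$ be the set of expressions headed by these symbols, so that $|P|\leq7R$. Call the elements of $X\setminus P$ \emph{atoms}. By repeatedly splitting members of $P$ into their three arguments, we can write any element of $X$ as an expression in atoms, of depth at most $7R$. Consider the equivalence relation on atoms generated by the edges of $Y$ which appear as basic pairs along the path. Distinct equivalent atoms are vertices of $Y$ at distance at most $R$.

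Define $\theta:X\to X$ as follows. It fixes each atom equivalent to one in the expression for $t$, and sends all other atoms to $y_*$. For $\mu(a,b,c)\in P$, put $\theta\mu(a,b,c)=\mu(\theta a,\theta b,\theta c)$. Then $\theta t=t$, and $\theta$ sends each edge of the path to an edge or a point. So $\theta s$ is within $R$ of $t$ and within $2R$ of $s$. It is an expression of depth at most $7R$ in elements of $G(s)\cap G(t)$. Hence $\theta s\in A(s)\cap A(t)$.
\end{proof}

\end{document}
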